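\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Td}{\mathcal{T}_{\mathrm{diff}}}
\newcommand{\Tc}{\mathcal{T}_{\mathrm{Chern}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{mythm}{Theorem}
\renewcommand{\themythm}{\Alph{mythm}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Rational threefolds on one almost complex manifold]{Infinitely many deformation families of rational threefolds on one almost complex manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a closed six-manifold that carries infinitely many deformation families of smooth projective rational threefolds, all with the same Chern classes. The threefolds are iterated blowups of $\PP^2\times\PP^1$ along rational curves, and their K\"ahler forms are pairwise inequivalent under symplectic deformation.

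More generally, we consider the blowup of $S\times\PP^1$ along $C\times\{0\}$, where $C$ is a smooth irreducible curve on a rational surface $S$. We determine all values of the genus of $C$, the self-intersection of $C$ and the Picard rank of $S$ for which one manifold carries infinitely many deformation families of such threefolds, both with and without fixed Chern classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two compact K\"ahler manifolds are called \emph{deformation equivalent} if they can be joined by a chain of smooth proper families with K\"ahler fibres over connected bases. They are called \emph{symplectically equivalent} if some diffeomorphism takes a K\"ahler form of the first to a form that is joined to a K\"ahler form of the second by a path of symplectic forms. The first relation implies the second, and the second provides a diffeomorphism preserving the orientation and the Chern classes.

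A basic finiteness problem asks whether these topological data determine the deformation family up to finitely many possibilities. We work over $\mathbb{C}$ and show that the answer is negative even for rational threefolds.

\begin{mythm}\label{thm:A}
There is an infinite sequence of smooth projective rational threefolds with $b_2=14$ and $b_3=0$ such that
\begin{enumerate}
\item each of them is obtained from $\PP^2\times\PP^1$ by twelve successive blowups along smooth rational curves,
\item any two of them are related by an orientation-preserving diffeomorphism that preserves all Chern classes,
\item no two of them are symplectically equivalent. In particular, no two are deformation equivalent.
\end{enumerate}
\end{mythm}

By \cite[Thm.\ 9]{Wal66}, the diffeomorphisms in (ii) also identify the almost complex structures up to homotopy.

These examples belong to a class of threefolds for which we can answer the finiteness problem completely. A \emph{pair} $(S,C)$ will always consist of a smooth projective rational surface $S$ and a smooth irreducible curve $C\subseteq S$. Its \emph{type} is $(g,s,\rho)$, where $g$ is the genus of $C$, $s=C^2$, and $\rho$ is the Picard rank of $S$. We write $X(S,C)$ for the blowup of $S\times\PP^1$ along $C\times\{0\}$, and we consider two sets of types:
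\begin{itemize}
\item $\Td:=\{(0,s,\rho)\mid s\leq-4,\ \rho\geq7-s\}\cup\{(1,s,\rho)\mid s\leq-1,\ \rho\geq10-s\}$;
\item $\Tc:=\{(0,s,\rho)\mid s\leq-4,\ \rho\geq\max(12,7-s)\}\cup\{(1,s,\rho)\mid s\leq-1,\ \rho\geq11-s\}$.
\end{itemize}

\begin{mythm}\label{thm:B}
Consider the threefolds $X(S,C)$ given by the pairs of a fixed type $(g,s,\rho)$.
\begin{enumerate}
\item They include infinitely many pairwise deformation inequivalent structures on one oriented manifold if and only if $(g,s,\rho)\in\Td$.
\item They include infinitely many pairwise deformation inequivalent structures on one oriented manifold, all with the same Chern classes, if and only if $(g,s,\rho)\in\Tc$.
\end{enumerate}
Both statements also hold with symplectic equivalence in place of deformation equivalence.
\end{mythm}

In dimension 2, the finiteness problem has a positive answer. Friedman and Morgan proved that a smooth four-manifold carries only finitely many deformation families of algebraic surfaces \cite{FM94}, and diffeomorphic rational surfaces are even deformation equivalent.

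In higher dimension, finiteness holds for projective manifolds with $b_2=1$ by Koll\'ar \cite{Kol91}, for Fano manifolds by Koll\'ar, Miyaoka and Mori \cite{KMM92}, and for spin threefolds of general type by Schreieder and Tasin \cite{ST19}. It is known to fail for arbitrary threefolds. Infinitely many Dolgachev surfaces are homeomorphic to each other (see \cite{FM88}), and their products with $\PP^1$ are diffeomorphic but have first Chern classes that no diffeomorphism identifies. Related constructions give unbounded Chern numbers in dimension at least 4 \cite{ST16}. These varieties dominate a surface of Kodaira dimension one, so they are not rationally connected. We know of no earlier counterexample among rationally connected threefolds, even if the Chern classes are allowed to vary.

Our construction replaces a Dolgachev surface by a rational surface together with a curve, taken from a Halphen pencil of large index. For curves of self-intersection $-4$, the analogy is the one given by the rational blowdown of Fintushel and Stern \cite{FS97}. Blowing up the curve makes it part of the geometry of a rational threefold. One further blowup of the surface hides the index from the Chern classes, as it does for the blown-up Dolgachev surfaces of \cite{FM88}. We then recover the index from Gromov--Witten invariants of exceptional curves, a method of distinguishing diffeomorphic threefolds that is due to Ruan \cite{Rua94}. The finiteness half of Theorem \ref{thm:B} uses the adjoint divisors $K_S+C$ and $2K_S+C$, as in the birational classification of curves on rational surfaces by Kumar and Murthy \cite{KuM82} and Iitaka \cite{Iit83}.

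The paper is organized as follows.

Section \ref{sec:top} deals with the topology of $X(S,C)$. We compute its invariants (\S\ref{sub:inv}), describe its diffeomorphisms in terms of the lattice $H^2(S,\Z)$ (\S\ref{sub:diff}), and derive an additional restriction on symplectic equivalences (\S\ref{sub:gw}).

In Section \ref{sec:halphen}, we construct the examples (\S\ref{sub:construction}). We show that they are diffeomorphic (\S\ref{sub:same}) and that they are pairwise inequivalent (\S\ref{sub:different}). This proves Theorem \ref{thm:A} and the sufficiency of the conditions in Theorem \ref{thm:B}.

Section \ref{sec:finite} proves their necessity. After a reduction to minimal pairs (\S\ref{sub:minimal}), we show that Halphen pencils are the only source of infinitely many families (\S\ref{sub:bounded}) and conclude in \S\ref{sub:end}.

\section{Topology of the blowup along a curve in a fibre}\label{sec:top}

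Throughout this section, $(S,C)$ is a pair of type $(g,s,\rho)$ and $X=X(S,C)$. We denote by $\pi\colon X\to S$ the projection, by $E$ the exceptional divisor, and by $\xi$ the class of a fibre of $X\to\PP^1$. Cohomology has integer coefficients unless stated otherwise, and we view $H^2(S)=\operatorname{Pic}(S)$ as a subgroup of $H^2(X)$ via $\pi^*$. The corresponding objects for a second pair carry a prime.

\subsection{The cubic form and the characteristic classes}\label{sub:inv}

\begin{lem}\label{lem:invariants}
The threefold $X$ is simply connected and has torsion-free cohomology, with $b_3(X)=2g$ and $H^2(X)=H^2(S)\oplus\Z\xi\oplus\Z E$. For $\alpha\in H^2(S)$ and $x,y\in\Z$, we have
\begin{enumerate}
\item $(\alpha+x\xi+yE)^3=3x\,\alpha^2-3y^2\,(C\cdot\alpha)-sy^3$;
\item $c_1(X)=-K_S+2\xi-E$ and $c_1(X)^2\cdot\alpha=-(4K_S+C)\cdot\alpha$;
\item $p_1(X)\cdot(\alpha+x\xi+yE)=-3\,C\cdot\alpha+3(2-\rho)x-sy$.
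\end{enumerate}
The intersection numbers on the right-hand sides are taken on $S$.
\end{lem}

\begin{proof}
Let $\sigma\colon X\to Y=S\times\PP^1$ be the blowup. The first assertions are standard properties of blowups. The normal bundle of $C\times\{0\}$ has degree $s$, so $E^3=-s$. Moreover, $E^2\cdot\alpha=-C\cdot\alpha$, $E\cdot\alpha^2=0$ and $\xi^2=\xi\cdot E=0$. This gives (i), and (ii) follows from $K_X=\sigma^*K_Y+E$.

By \cite[Ch.\ 4, \S6]{GH78}, we have $c_2(X)=\sigma^*(c_2(Y)+[C\times\{0\}])-\sigma^*c_1(Y)\cdot E$. Therefore
\[
p_1(X)=c_1(X)^2-2c_2(X)=\sigma^*\big(p_1(Y)-2[C\times\{0\}]\big)+E^2.
\]
The class $p_1(Y)$ is the pullback of $p_1(S)$, which has degree $3(2-\rho)$ by the signature theorem. This yields (iii).
\end{proof}

\subsection{Diffeomorphisms and isometries of the Picard lattice}\label{sub:diff}

We use the classification of six-manifolds in the following form.

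\begin{thm}[Wall, Jupp, Zhubr \cite{Wal66,Jup73,Zhu00}]\label{thm:wall}
Let $M$ and $M'$ be closed, oriented, simply connected smooth six-manifolds with torsion-free cohomology and $b_3(M)=b_3(M')$. Every isomorphism $H^2(M')\to H^2(M)$ that preserves the triple cup product, the class $w_2$ and the linear form given by $p_1$ is induced by an orientation-preserving diffeomorphism $M\to M'$.
\end{thm}

For our threefolds, it reduces the question of diffeomorphism to a question about lattices.

\begin{prop}\label{prop:lattice}
Let $(S,C)$ and $(S',C')$ be pairs of the same type $(g,s,\rho)$, with $\rho\geq4$.
\begin{enumerate}
\item Let $\psi\colon H^2(S)\to H^2(S')$ be an isometry with $\psi(C)=C'$. Then there is an orientation-preserving diffeomorphism $X\to X'$. If in addition $\psi(K_S)=K_{S'}$, it can be chosen to preserve all Chern classes.
\item Let $\varphi\colon X\to X'$ be an orientation-preserving diffeomorphism. Then $(\varphi^*)^{-1}$ restricts to an isometry $\psi\colon H^2(S)\to H^2(S')$ with $\psi(C)=C'$. If $\varphi$ preserves $c_1$, then $\psi(K_S)=K_{S'}$.
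\end{enumerate}
\end{prop}

\begin{proof}
(i): Extend $\psi$ by $\xi\mapsto\xi'$ and $E\mapsto E'$. By Lemma \ref{lem:invariants}, the extension preserves the cup product and $p_1$. We have $\psi(K_S)\equiv K_{S'}$ modulo 2, because both classes are characteristic vectors of a unimodular lattice. So $w_2$ is preserved as well, and Theorem \ref{thm:wall} applies.

If $\psi(K_S)=K_{S'}$, the diffeomorphism preserves $c_1$. It then preserves $c_2$, since $2c_2=c_1^2-p_1$ and there is no torsion. It also preserves $c_3$, which is the Euler class.

(ii): We first recover $H^2(S)$ from the cubic form $F$ of Lemma \ref{lem:invariants}(i). A critical point $\alpha+x\xi+yE$ of $F$ on $H^2(X,\mathbb{C})$ satisfies
\[
\alpha^2=0\qquad\text{and}\qquad 2x\,\alpha=y^2\,C .
\]
If $x\neq0$, then $\alpha$ is determined by $x$ and $y$, so these critical points form a set of dimension at most 2. If $x=0$, then $y=0$, and we obtain exactly the cone $\{\alpha^2=0\}\subseteq H^2(S,\mathbb{C})$. This cone is irreducible of dimension $\rho-1\geq3$. It is thus the only component of the critical locus of dimension at least 3, and it spans $H^2(S,\mathbb{C})$. Hence $(\varphi^*)^{-1}$ restricts to a group isomorphism $\psi\colon H^2(S)\to H^2(S')$.

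Let $x$ be the coefficient of $\xi$ in $\varphi^*\xi'$. Evaluating $\varphi^*\xi'\cdot\alpha\cdot\beta$ on $X$ and on $X'$ gives $\psi(\alpha)\cdot\psi(\beta)=x\,(\alpha\cdot\beta)$ for all $\alpha,\beta\in H^2(S)$. Both lattices are unimodular of signature $(1,\rho-1)$, so $x=1$ and $\psi$ is an isometry.

Since $\varphi$ preserves $p_1$, Lemma \ref{lem:invariants}(iii) gives $\psi(C)=C'$. If $\varphi$ preserves $c_1$, Lemma \ref{lem:invariants}(ii) gives $\psi(4K_S+C)=4K_{S'}+C'$, and hence $\psi(K_S)=K_{S'}$.
\end{proof}

\subsection{Exceptional curves under a symplectic equivalence}\label{sub:gw}

An arbitrary isometry need not respect effective classes. The next lemma shows that an isometry coming from a symplectic equivalence does so for $(-1)$-curves.

We use two standard facts about genus zero Gromov--Witten invariants of closed symplectic six-manifolds \cite[Ch.\ 7]{MS12}. They are invariant under symplectic deformation. Moreover, if all stable maps satisfying the given constraints are embedded regular curves at which the constraints are transverse, then the invariant is the signed number of these maps. In particular, it vanishes if the class contains no stable map.

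\begin{lem}\label{lem:gw}
In the situation of Proposition \ref{prop:lattice}(ii), suppose that $\varphi$ is a symplectic equivalence. Then $\psi(\varepsilon)$ is an effective class on $S'$ for every $(-1)$-curve $\varepsilon\subseteq S$.
\end{lem}

\begin{proof}
Let $\gamma\in H_2(X)$ be the class of $\varepsilon\times\{1\}$, so that $c_1(X)\cdot\gamma=1$. Choose a smooth very ample curve $\Gamma\subseteq S$ transverse to $\varepsilon$. We compute the one-pointed invariant of the class $\gamma$ with the constraint $\Gamma\times\{1\}$.

As $\xi\cdot\gamma=0$, a stable map of class $\gamma$ that meets $\Gamma\times\{1\}$ has its image in the fibre $S\times\{1\}$. The only effective divisor on $S$ in the class of $\varepsilon$ is $\varepsilon$ itself. So the map is the embedding of $\varepsilon\times\{1\}$, marked at a point of $\varepsilon\cap\Gamma$. This curve is regular, since its normal bundle is $\mathcal{O}(-1)\oplus\mathcal{O}$. Its deformations are the curves $\varepsilon\times\{t\}$, and they sweep out a surface transverse to $\Gamma\times\{1\}$. All signs are positive, so the invariant equals $\Gamma\cdot\varepsilon>0$.

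It follows that $\varphi_*\gamma$ has a non-zero invariant on $X'$, and so it is the class of an effective 1-cycle. Its push-forward to $S'$ is effective. This push-forward equals $\psi(\varepsilon)$, because
\[
\pi'_*\varphi_*\gamma\cdot\psi(\alpha)=\gamma\cdot\alpha=\varepsilon\cdot\alpha=\psi(\varepsilon)\cdot\psi(\alpha)\qquad\text{for all }\alpha\in H^2(S).\qedhere
\]
\end{proof}

\section{Curves from Halphen pencils yielding infinitely many families}\label{sec:halphen}

In this section, we attach to every type in $\Td$ a sequence of pairs $(S_n,C_n)$. We prove that the diffeomorphism class of $X(S_n,C_n)$ depends only on $n$ modulo 4, whereas its symplectic equivalence class determines $n$.

From now on, the \emph{adjoint divisor} of a pair $(S,C)$ of genus $g$ is
\[
D:=\delta K_S+C,\qquad\text{where }\delta=2\text{ if }g=0\text{ and }\delta=1\text{ if }g\geq1 .
\]

\subsection{Construction of the pairs}\label{sub:construction}

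The following surfaces are the classical Halphen surfaces of index $n$ without $(-2)$-curves (see e.g.\ \cite[\S2]{CD12}). We recall their construction.

\begin{lem}\label{lem:halphen}
For every $n\geq3$, there is a blowup $T_n$ of $\PP^2$ in nine distinct points of a smooth cubic, whose strict transform $G\in|-K_{T_n}|$ has the following properties.
\begin{enumerate}
\item The class of every curve disjoint from $G$ is a multiple of $nG$. In particular, no three of the points are collinear.
\item The linear system $|nG|$ is a base-point-free pencil. Its general member is a smooth curve of genus 1, and some member is an integral rational curve whose only singularity is a node or a cusp.
\end{enumerate}
\end{lem}

\begin{proof}
Take a smooth plane cubic with a flex as the origin of its group law. Choose $\Z$-linearly independent points $p_1,\dots,p_8$ and a point $\tau$ of order $n$ on it, and put $p_9=\tau-p_1-\dots-p_8$. Let $T_n$ be the blowup of these nine points, $e_1,\dots,e_9$ the exceptional curves, and $h$ the class of a line.

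A class $dh-\sum m_ie_i$ of degree zero on $G$ restricts to the point
\[
-\sum_{i=1}^8(m_i-m_9)p_i-m_9\tau\in\operatorname{Pic}^0(G).
\]
This point is zero if and only if all $m_i$ are equal to the same multiple of $n$. This proves (i), and it shows that $\mathcal{O}_G(G)$ has order $n$.

Consider the exact sequences $0\to\mathcal{O}((k-1)G)\to\mathcal{O}(kG)\to\mathcal{O}_G(kG)\to0$. For $0<k<n$ the last term has no cohomology, so $h^0((n-1)G)=1$ and $h^1((n-1)G)=0$. For $k=n$ we deduce that $h^0(nG)=2$ and that every member of $|nG|$ other than $nG$ is disjoint from $G$. So the pencil is base-point-free.

By (i), the members other than $nG$ are integral. They have arithmetic genus 1, and the general one is smooth by Bertini's theorem. If all of them were smooth, the topological Euler characteristic of $T_n$ would be 0 instead of 12. Hence one of them is singular, which gives (ii).
\end{proof}

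We now fix $(g,s,\rho)\in\Td$ and put $r:=\rho-10\geq1$. Let $\Phi\in|nG|$ be a smooth member if $g=1$, and an integral singular member if $g=0$. We choose distinct points $q_1,\dots,q_r\in T_n$ at which $\Phi$ has the multiplicities $\mu_1,\dots,\mu_r$ of Table \ref{table:mult}. The inequality on $\rho$ in the definition of $\Td$ says exactly that $r$ is large enough for this.

\begin{table}[ht]
\caption{Multiplicities of $\Phi$ at $q_1,\dots,q_r$. The string of zeros may be empty.}\label{table:mult}
\centering
\begin{tabular}{|l|l|l|l|}
\hline
$g$ & $(\mu_1,\dots,\mu_r)$ & number of entries equal to 1 & $\mu_r\neq\mu_1$ if and only if\\
\hline
$0$ & $(2,1,\dots,1,0,\dots,0)$ & $-s-4$ & $\rho\geq12$\\
\hline
$1$ & $(1,\dots,1,0,\dots,0)$ & $-s$ & $\rho\geq11-s$\\
\hline
\end{tabular}
\end{table}

Let $\ell_{ij}\subseteq T_n$ be the strict transform of the line through $p_i$ and $p_j$. We can arrange that no $q_i$ lies on $e_1\cup e_2\cup\ell_{12}$. Indeed, the only point that we cannot move is the singular point $q_1$ in the case $g=0$. After renumbering, it lies on none of $e_1,e_2,e_3$. It also misses one of the disjoint curves $\ell_{12}$ and $\ell_{13}$, and we may assume that this is $\ell_{12}$.

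Let $S_n$ be the blowup of $T_n$ in $q_1,\dots,q_r$, with exceptional curves $u_1,\dots,u_r$, and let $C_n$ be the strict transform of $\Phi$. Then $(S_n,C_n)$ is a pair of type $(g,s,\rho)$, and we set $X_n:=X(S_n,C_n)$. The curves $e_1,e_2,\ell_{12},u_1,\dots,u_r$ are $(-1)$-curves on $S_n$, and the classes $h$ and $G$ are nef.

The basis $h,e_1,\dots,e_9,u_1,\dots,u_r$ identifies all the lattices $H^2(S_n)$ with one lattice $\Lambda$. In it, $G=3h-\sum e_i$ is primitive and isotropic. The canonical class, the curve and the adjoint divisor are
\begin{equation}\label{eq:classes}
K=-G+\sum_{i=1}^ru_i,\qquad C_n=nG-\sum_{i=1}^r\mu_iu_i,\qquad D_n=(n-\delta)G+\sum_{i=1}^r(\delta-\mu_i)u_i .
\end{equation}
Note that $n-\delta>0$ and that $\delta-\mu_i\geq0$ for all $i$.

\subsection{The index is not seen by the topology}\label{sub:same}

\begin{prop}\label{prop:same}
Let $m,n\geq3$ with $m\equiv n\pmod4$. Then there is an orientation-preserving diffeomorphism $X_n\to X_m$. If $(g,s,\rho)\in\Tc$, it can be chosen to preserve all Chern classes.
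\end{prop}

\begin{proof}
Let $w$ be an integral combination of $u_1,\dots,u_r$ such that $w^2$ is even. Since $G^2=G\cdot w=0$, the Eichler transvection
\[
\psi_w(\alpha):=\alpha+(\alpha\cdot G)\,w-(\alpha\cdot w)\,G-\tfrac12w^2(\alpha\cdot G)\,G
\]
is an isometry of $\Lambda$, as one checks by expanding $\psi_w(\alpha)^2$. Both $K$ and $C_n$ are orthogonal to $G$, so
\[
\psi_w(K)=K-(K\cdot w)\,G,\qquad\psi_w(C_n)=C_n-(C_n\cdot w)\,G .
\]
By \eqref{eq:classes}, we have $K\cdot u_i=-1$ and $C_n\cdot u_i=\mu_i$.

For the first claim, take $w=\frac{n-m}{\mu_1}\,u_1$. The coefficient is an even integer, so $w^2$ is even, and $\psi_w(C_n)=C_m$.

If $(g,s,\rho)\in\Tc$, Table \ref{table:mult} shows that $\mu_1-\mu_r\in\{1,2\}$. In this case we take
\[
w=\frac{n-m}{\mu_1-\mu_r}\,(u_1-u_r).
\]
Then $w^2$ is even, $K\cdot w=0$ and $C_n\cdot w=n-m$. Hence $\psi_w(K)=K$ and $\psi_w(C_n)=C_m$.

In both cases, we conclude with Proposition \ref{prop:lattice}(i).
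\end{proof}

\subsection{The index is a symplectic invariant}\label{sub:different}

\begin{prop}\label{prop:different}
Let $m,n\geq3$. If $X_n$ and $X_m$ are symplectically equivalent, then $n=m$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:lattice}(ii), a symplectic equivalence $X_n\to X_m$ induces an isometry $\psi$ of $\Lambda$ with $\psi(K)=K$ and $\psi(C_n)=C_m$. Thus $\psi(D_n)=D_m$, that is,
\begin{equation}\label{eq:adjoint}
(n-\delta)\,\psi(G)+\sum_{i=1}^r(\delta-\mu_i)\,\psi(u_i)=(m-\delta)\,G+\sum_{i=1}^r(\delta-\mu_i)\,u_i .
\end{equation}
By Lemma \ref{lem:gw}, the classes $\psi(u_i)$ are effective on $S_m$. So is $\psi(h)$, because $h=\ell_{12}+e_1+e_2$. As $h^2>0$, the latter shows that $\psi$ preserves the component of the cone $\{\alpha^2>0\}$ that contains $h$. Therefore $G$ and $\psi(G)$ are primitive isotropic vectors in the closure of this component. By the Hodge index theorem, $G\cdot\psi(G)\geq0$, with equality only if $\psi(G)=G$.

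Intersecting \eqref{eq:adjoint} with the nef class $G$ gives
\[
(n-\delta)\,G\cdot\psi(G)+\sum_{i=1}^r(\delta-\mu_i)\,G\cdot\psi(u_i)=0 .
\]
All terms are non-negative and $n>\delta$. Hence $G\cdot\psi(G)=0$, and so $\psi(G)=G$.

Intersecting \eqref{eq:adjoint} with the nef class $h$ now gives
\[
3(n-\delta)+\sum_{i=1}^r(\delta-\mu_i)\,h\cdot\psi(u_i)=3(m-\delta),
\]
so $n\leq m$. The same argument for the inverse equivalence yields $m\leq n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take the type $(0,-4,12)\in\Tc$ and the threefolds $X_4,X_8,X_{12},\dots$. They have $b_2=14$ and $b_3=0$ by Lemma \ref{lem:invariants}. The surface $S_n$ is obtained from $\PP^2$ by eleven point blowups, each of which induces the blowup of a smooth rational curve in the product with $\PP^1$. The twelfth centre is $C_n\times\{0\}$. This gives (i), while (ii) and (iii) are Propositions \ref{prop:same} and \ref{prop:different}.
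\end{proof}

\begin{rmk}
For the type $(0,-4,11)$, we have $D_n=(n-2)G$. Proposition \ref{prop:lattice}(ii) then shows that no orientation-preserving diffeomorphism between two of the threefolds $X_4,X_8,X_{12},\dots$ preserves $c_1$. So these diffeomorphic rational threefolds, which have $b_2=13$, remain pairwise inequivalent even if one allows deformations through non-K\"ahler manifolds.
\end{rmk}

\section{Finiteness for the remaining types}\label{sec:finite}

This section completes the proof of Theorem \ref{thm:B}. We call two pairs \emph{equivalent} if they are joined by a chain of smooth projective families of pairs over irreducible varieties. The construction of $X(S,C)$ works in families, so equivalent pairs give deformation equivalent threefolds. Our task is therefore to count equivalence classes of pairs.

For a pair of type $(g,s,\rho)$, we have $K_S^2=10-\rho$ and $K_S\cdot C=2g-2-s$. All intersection numbers of $K_S$, $C$ and $D$ thus depend only on the type. In particular,
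\begin{equation}\label{eq:DC}
D\cdot C=-4-s\quad\text{if }g=0,\qquad D\cdot C=2g-2\quad\text{if }g\geq1 .
\end{equation}

\subsection{Reduction to minimal pairs}\label{sub:minimal}

Contracting a $(-1)$-curve $\varepsilon\neq C$ with $C\cdot\varepsilon\leq1$ produces a pair of type $(g,\,s+C\cdot\varepsilon,\,\rho-1)$. We call a pair \emph{minimal} if it contains no such curve. After finitely many contractions, every pair reaches a minimal pair, which we call a \emph{reduction}. The type $(g,s_0,\rho_0)$ of a reduction satisfies
\begin{equation}\label{eq:reduction}
0\leq s_0-s\leq\rho-\rho_0 .
\end{equation}

\begin{lem}\label{lem:easy}
A set of pairs of a fixed type meets only finitely many equivalence classes in each of the following cases:
\begin{enumerate}
\item the pairs have reductions lying in finitely many equivalence classes;
\item $\rho\leq2$;
\item $C$ is a $(-1)$-curve.
\end{enumerate}
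\end{lem}

\begin{proof}
(i): Let $(\mathcal{S},\mathcal{C})$ be a family of pairs over an irreducible base. The blowups of its members in a point of the curve form a family over the irreducible variety $\mathcal{C}$. Those in a point outside the curve form a family over the irreducible variety $\mathcal{S}\setminus\mathcal{C}$. So each blowup turns one equivalence class into at most two, and there are fewer than $\rho$ blowups.

(ii): On $\PP^2$, the number $s$ determines the degree of $C$. Let $S=\mathbb{F}_e$, with fibre $f$ and a section $\Sigma$ of square $-e$. If $C\sim\Sigma$, then $e=-s$. If $C\sim f$, the usual deformation of $\mathbb{F}_{e+2}$ to $\mathbb{F}_e$ as a $\PP^1$-bundle reduces us to $e\leq1$. Otherwise $C\sim a\Sigma+bf$ with $a,b\geq1$ and $b\geq ae$. Then $s=a(2b-ae)\geq ab$ bounds $a$, $b$ and $e$.

(iii): Such a pair is the blowup of a rational surface of Picard rank $\rho-1$ in a point, together with the exceptional curve. By the arguments just given, these surfaces lie in finitely many classes of families, and the point can again be moved.
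\end{proof}

In all other cases, the adjoint divisor of a minimal pair is nef.

\begin{lem}\label{lem:nef}
Let $(S,C)$ be a minimal pair with $\rho\geq3$ such that $C$ is not a $(-1)$-curve. Then $D$ is nef.
\end{lem}

\begin{proof}
Otherwise $D$ is negative on an extremal ray $R$ of $\overline{\mathrm{NE}}(S)$. If $C\cdot R\geq0$, then $K_S\cdot R<0$. As $\rho\geq3$, the ray is then spanned by a $(-1)$-curve $\varepsilon$, and $C\cdot\varepsilon<\delta\leq2$ contradicts minimality. So $C\cdot R<0$, which implies that $C$ spans $R$ and that $s<0$. By \eqref{eq:DC}, we get $g=0$ and $s\in\{-2,-3\}$.

If $\rho=3$, then $S$ is the blowup of some $\mathbb{F}_e$ in a point of a section of square $-e$. The strict transform of this section is the only curve on $S$ that can have square less than $-1$, so it equals $C$. The strict transform of the fibre through the point is a $(-1)$-curve disjoint from $C$, a contradiction.

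Let now $\rho\geq4$, and contract $C$ to obtain a projective log terminal surface $\overline{S}$. The pullback of $K_{\overline{S}}$ is $P=K_S$ if $s=-2$, and $P=K_S+\frac13C$ if $s=-3$. We claim that $P$ is not nef. This is clear for $s=-2$. For $s=-3$, we have $P^2=P\cdot K_S=K_S^2+\frac13$. If $P$ were nef, we would get $K_S^2\geq0$. Then $-K_S$ would be effective by Riemann--Roch, although $P\cdot(-K_S)<0$.

Since $\overline{S}$ has Picard rank at least 3, the cone and contraction theorems \cite[Thm.\ 3.7]{KM98} now give a $K_{\overline{S}}$-negative curve of negative square. Its strict transform $\varepsilon\neq C$ satisfies
\[
K_S\cdot\varepsilon\leq P\cdot\varepsilon<0\qquad\text{and}\qquad\varepsilon^2+\frac{(C\cdot\varepsilon)^2}{|s|}<0 .
\]
So $\varepsilon$ is a $(-1)$-curve with $(C\cdot\varepsilon)^2<3$, which again contradicts minimality.
\end{proof}

We say that a minimal pair is \emph{of Halphen type} if $D$ is nef and non-zero and $D^2=D\cdot C=0$. Its \emph{weight} is the positive integer $\nu$ such that $D$ is $\nu$ times a primitive class.

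\begin{lem}\label{lem:type}
Let $(S,C)$ be of Halphen type and of weight $\nu$. Then one of the following holds:
\begin{enumerate}
\item the type is $(1,0,10)$, and we have $D=-\nu K_S$ and $C=-(\nu+1)K_S$;
\item the type is $(0,-4,11)$, and $D$ is the pullback of $-\nu K_T$ under the contraction $S\to T$ of a $(-1)$-curve.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:DC}, either $g=1$ or $(g,s)=(0,-4)$. We have $K_S\cdot D=0$, so $K_S^2\leq0$ by the Hodge index theorem. Since $\chi(K_S+D)=1$ and $h^0(-D)=0$, the class $K_S+D$ contains an effective divisor. All its components are orthogonal to $D$, because $D$ is nef and $D\cdot(K_S+D)=0$.

Suppose that $K_S^2<0$. Then $K_S\cdot(K_S+D)<0$, so one of these components $\varepsilon$ has $K_S\cdot\varepsilon<0$. It is not proportional to $D$, and hence $\varepsilon^2<0$. So $\varepsilon$ is a $(-1)$-curve, different from $C$, and $D\cdot\varepsilon=0$ gives $C\cdot\varepsilon=\delta$.

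If $g=1$, this contradicts minimality. So $K_S^2=0$, and we set $T:=S$. If $g=0$, the equation $K_S\cdot D=0$ gives $K_S^2=-1$, and we let $S\to T$ be the contraction of $\varepsilon$.

In both cases $K_T^2=0$, and $D$ is the pullback of a non-zero nef isotropic class orthogonal to $K_T$. By the Hodge index theorem, this class is proportional to $K_T$. The class $-K_T$ is effective by Riemann--Roch, and it is primitive because $T$ contains a $(-1)$-curve. So $D$ is the pullback of $-\nu K_T$, and the remaining assertions follow.
\end{proof}

\subsection{Boundedness of minimal pairs}\label{sub:bounded}

We will use the theorem of Matsusaka and Mumford \cite{MM64}: if $A$ is an ample divisor on a smooth projective surface, then $kA$ is very ample for an integer $k$ depending only on the Hilbert polynomial of $A$. The following lemma allows us to start from a divisor that is only big and nef.

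\begin{lem}\label{lem:bounded}
Fix a type $(g,s,\rho)$ and an integer $B$. Consider the pairs of this type for which $D$ is nef and there is a nef divisor $N$ such that $M:=D+N$ satisfies
\[
0<M^2\leq B,\qquad|M\cdot K_S|\leq B,\qquad M\cdot C\leq B .
\]
These pairs lie in finitely many equivalence classes.
\end{lem}

\begin{proof}
For an irreducible curve $\Gamma\neq C$, we have $\delta K_S\cdot\Gamma\leq D\cdot\Gamma\leq M\cdot\Gamma$, and hence $K_S\cdot\Gamma\leq M\cdot\Gamma$. By adjunction, every irreducible curve $\Gamma$, including $C$, therefore satisfies
\begin{equation}\label{eq:neg}
-\Gamma^2\leq2+|s|+M\cdot\Gamma .
\end{equation}

Let $\Gamma_1,\dots,\Gamma_l$ be the irreducible curves orthogonal to $M$. By the Hodge index theorem, $l<\rho$ and their intersection matrix is negative definite. Its diagonal is bounded by \eqref{eq:neg}, so only finitely many matrices occur. If $\Gamma_i\neq C$, then $K_S\cdot\Gamma_i\in\{-1,0\}$, and $D\cdot\Gamma_i=0$ gives $C\cdot\Gamma_i\leq2$.

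Choose a divisor $Z=\sum z_i\Gamma_i$ with $Z\cdot\Gamma_i<0$ for all $i$, whose integer coefficients depend only on the matrix. If $l=0$, we take $Z=0$. Then $Z^2$, $Z\cdot K_S$ and $Z\cdot C$ are bounded.

Let $\Gamma$ be an irreducible curve with $t:=M\cdot\Gamma\geq1$. The Cauchy--Schwarz inequality in the negative definite space $M^\perp$, together with \eqref{eq:neg}, gives
\[
(Z\cdot\Gamma)^2\leq(-Z^2)\Big(\frac{t^2}{M^2}-\Gamma^2\Big)\leq(-Z^2)(4+|s|)\,t^2 .
\]
Let $k$ be the least positive integer with $k^2>(-Z^2)(4+|s|)$, and put $A:=kM-Z$. Then $A$ is positive on every curve and $A^2=k^2M^2+Z^2>0$. So $A$ is ample by the Nakai--Moishezon criterion.

The numbers $A^2$, $A\cdot K_S$ and $A\cdot C$ are bounded, and $\chi(\mathcal{O}_S)=1$. By \cite{MM64}, the pairs therefore embed into a fixed projective space, with finitely many possible Hilbert polynomials for $S$ and $C$. They thus belong to a family of pairs parametrized by a scheme of finite type, which has finitely many irreducible components.
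\end{proof}

\begin{prop}\label{prop:finite}
Fix a type and an integer $\nu_0$. Apart from the pairs of Halphen type of weight greater than $\nu_0$, the minimal pairs of this type lie in finitely many equivalence classes.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:easy} and \ref{lem:nef}, we may assume that $\rho\geq3$ and that $D$ is nef. We choose a divisor $N$ for Lemma \ref{lem:bounded}, distinguishing three cases.

\emph{Case 1: $D^2>0$.} We take $N=0$.

\emph{Case 2: $D^2=0$ and $D\cdot C>0$.} We take $N=C+(|s|+1)D$. Then $N\cdot C\geq1$, so $N$ is nef and $N^2\geq N\cdot C>0$. In this case and the previous one, the intersection numbers of $M$ depend only on the type.

\emph{Case 3: $D^2=D\cdot C=0$.} If $D=0$, put $\nu=0$ and let $f$ be the fibre class of a $\PP^1$-fibration on $S$. Otherwise, the pair is of Halphen type of weight $\nu\leq\nu_0$. We then let $f$ be the pullback of the fibre class of a $\PP^1$-fibration on the surface of Picard rank 10 in Lemma \ref{lem:type}. In both situations, $f$ is nef and
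\[
f^2=0,\qquad K_S\cdot f=-2,\qquad D\cdot f=2\nu,\qquad C\cdot f=2\nu+2\delta .
\]
We take $N=C+(|s|+1)f$. As before, $N$ is nef with $N^2>0$. The intersection numbers of $M$ are bounded in terms of the type and $\nu_0$.
\end{proof}

\subsection{The classification of types}\label{sub:end}

It remains to decide when the weight can be read off from the topology.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Propositions \ref{prop:same} and \ref{prop:different} show that the conditions on $(g,s,\rho)$ are sufficient for symplectic equivalence, and hence for deformation equivalence. It is enough to prove their necessity for deformation equivalence.

Let $(S_j,C_j)$ be an infinite sequence of pairs of type $(g,s,\rho)$. Suppose that the threefolds $X(S_j,C_j)$ are pairwise deformation inequivalent and are diffeomorphic as oriented manifolds. Choose a reduction of each pair. By \eqref{eq:reduction}, the reductions have finitely many types. By Lemma \ref{lem:easy}(i) and Proposition \ref{prop:finite}, we may pass to a subsequence in which all reductions are of Halphen type, with pairwise distinct weights $\nu_j$. Lemma \ref{lem:type} and \eqref{eq:reduction} then give
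\[
g=0,\ s\leq-4,\ \rho\geq7-s\qquad\text{or}\qquad g=1,\ s\leq0,\ \rho\geq10-s .
\]
In particular $\rho\geq10$, so Proposition \ref{prop:lattice}(ii) applies.

Suppose that $g=1$ and $s=0$. Then all curves contracted in the reduction are disjoint from the curve of the pair. By Lemma \ref{lem:type}(i), the class $C_j$ is thus $\nu_j+1$ times a primitive class. This is impossible, since its divisibility is independent of $j$ by Proposition \ref{prop:lattice}(ii). Hence $(g,s,\rho)\in\Td$, which proves (i).

For (ii), assume moreover that the diffeomorphisms preserve the Chern classes. Then the divisibility of the adjoint divisor of $(S_j,C_j)$ is independent of $j$ as well. Suppose that the type lies in $\Td\setminus\Tc$, so that it is $(0,-4,11)$ or of the form $(1,s,10-s)$. In the first case, each pair is its own reduction. In the second case, equality holds on the right of \eqref{eq:reduction}. Every contracted curve $\varepsilon$ then has $C\cdot\varepsilon=1$, and so $K_{S_j}+C_j$ is the pullback of the adjoint divisor of the reduction. In both cases, the adjoint divisor of $(S_j,C_j)$ has divisibility $\nu_j$. As the weights are distinct, this is a contradiction. Hence $(g,s,\rho)\in\Tc$.
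\end{proof}

\end{document}
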